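\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,natbib}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\cF}{\mathcal F}
\newcommand{\CE}{\mathrm{CE}}
\newcommand{\IVF}{\mathrm{IVF}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}

\title{The Optimal Rate of Learning Information-Value-Free Equilibria}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An information-value-free equilibrium (IVFE) is a correlated equilibrium in which no player outperforms her best fixed action. Hartline, Wang, and Zhang proved that a no-swap-regret algorithm can fail to approach an IVFE against any \emph{smooth} learner. We remove every assumption on the algorithms and determine the optimal rate. In two-player games with $N$ actions per player and full feedback, the smallest distance to an IVFE that can be guaranteed after $T$ rounds is $\Theta(\min\{1,N/T\})$.

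The lower bound holds even for randomized, centrally coordinated players who observe exact expected payoffs. It extends the impossibility theorem to all learners, with an absolute constant, in games with $O(T)$ actions. The upper bound is attained by uncoupled polynomial-time algorithms that have no swap regret against arbitrary opponents. Hence games of this size are necessary, and an IVFE can be learned in polynomially many rounds, which answers a question of Hartline, Wang, and Zhang. We also obtain that a constant-approximate Nash equilibrium of a bimatrix game takes $\Theta(N)$ matrix-vector queries to find.
\end{abstract}

\section{Introduction}\label{sec:intro}

We study how long it takes to learn an \emph{information-value-free equilibrium} (IVFE), a solution concept that \citet{HWZ} introduced in connection with the regulation of pricing algorithms. It makes two demands. Each player should use all the information in her own play, which means having no swap regret. That information should also be worthless to her, which means earning no more than her best fixed action would have earned.

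In a two-player game given by its payoff matrices, an IVFE can be found by linear programming. The main theorem of \citet{HWZ} is that learning may nevertheless fail. Suppose that one player is a \emph{smooth learner}, who abandons a slightly worse action only gradually, and that the other has no swap regret. Then for each horizon $T$ there is a $2\times3$ game in which play stays a constant distance from an IVFE. The constant depends on the smooth learner. They ask whether other algorithms can succeed in a number of rounds polynomial in the size of the game. \citet{AZ} have since proved an exponential query lower bound for games with many players. For the original two-player model, this leaves the following question:
\begin{quote}
\emph{How close to an IVFE can two players get in $T$ rounds, if nothing is assumed about their algorithms?}
\end{quote}
We answer it up to a constant factor, for every game size and every horizon. Table~\ref{tab:results} compares the results.

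\begin{theorem*}[Informal]
In $N\times N$ games, every way of learning from full feedback can be left at distance $\Omega(\min\{1,N/T\})$ from an IVFE after $T$ rounds. A pair of uncoupled no-swap-regret algorithms always achieves distance $O(\min\{1,N/T\})$.
\end{theorem*}

\begin{table}[htbp]
\centering\small
\begin{tabular}{llll}
\toprule
 & Games & Algorithms & Result\\
\midrule
\citet{HWZ} & $2\times3$ & smooth vs.\ no swap regret & distance $\Omega(1)$\\
\citet{AZ} & $m$ players & all, pure-profile queries & $2^{\Omega(m)}$ queries\\
Theorem~\ref{thm:lower} & $N\times N$ & all, exact full feedback & distance $\Omega(\min\{1,N/T\})$\\
Theorem~\ref{thm:upper} & $N\times N$ & an uncoupled pair & distance $O(\min\{1,N/T\})$\\
\bottomrule
\end{tabular}
\caption{Bounds for learning information-value-free equilibria}
\label{tab:results}
\end{table}

\subsection{Implications}

\paragraph{Impossibility without smoothness}
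Taking $N=T$ gives the conclusion of the theorem of \citet{HWZ} for every pair of algorithms, with one absolute constant. Our games are larger than theirs, and they have to be: on games with $o(T)$ actions, our algorithms converge to an IVFE. In particular, the smoothness hypothesis cannot simply be deleted from a statement about $2\times3$ games.

\paragraph{The cost of information-value-freeness}
For constant $\varepsilon$, an $\varepsilon$-correlated equilibrium can be learned in a number of rounds polylogarithmic in $N$ \citep{PR,DDFG}. Requiring the information to be worthless raises this number to $\Theta(N)$ when $\varepsilon$ is small. Up to a constant factor, this is the time needed to read both payoff matrices in full.

\paragraph{Finding a Nash equilibrium}
Every Nash equilibrium is an IVFE, so the lower bound applies to Nash equilibrium too. We obtain a tight $\Theta(N)$ bound on the number of matrix-vector queries needed at small constant accuracy. In zero-sum games $O(\log N)$ queries suffice \citep{RS}.

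\subsection{Related Work}

\paragraph{Complexity of information-value-free equilibria}
The closest work after \citet{HWZ} is that of \citet{AZ}. They prove PPAD-hardness for polymatrix games, and a $2^{\Omega(m)}$ lower bound on pure-profile payoff queries for $m$-player games. Their key observation is that quadratic payoffs force an approximate IVFE to concentrate. Lemma~\ref{lem:locate} uses this idea. To get a bound linear in $N$, we make it work on a nonconvex action set with only a constant number of actions per hidden location. Their many-player bounds and our two-player bounds do not imply each other.

\paragraph{Lower bounds for Nash equilibrium}
Hiding the end of a path in a Brouwer map, with forward motion along the path and backward motion nearby, goes back to \citet{HPV}. Turning the map into an imitation game is due to \citet{MT}. \citet{BR} and \citet{GR} combine these tools to prove communication lower bounds, the latter of order $N^{2-o(1)}$. Our rewiring of the hidden path is related to the path surgery of \citet{GR}. Bounds on bits or on pure-profile queries do not apply directly to exact full feedback. Indeed, one exact query can reveal a whole matrix whose entries lie in a known countable set \citep{HSEK}.

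\paragraph{Matrix-vector queries}
\citet{HSEK}, \citet{KS}, and \citet{Tsu} prove lower bounds in this model for zero-sum games. At constant accuracy the last of these is $\Omega(\log N)$, for deterministic algorithms. Hiding a planted object in Gaussian noise and truncating the likelihood ratio is a technique from numerical linear algebra \citep{SER,KW}. We use a version of it suited to sparse changes of a matrix (Lemma~\ref{lem:mixture}).

\paragraph{Learning through communication}
It is well known that uncoupled players can signal through their play \citep{HM}. \citet{DDK} point out that payoffs can be encoded in mixed strategies, and they exclude such encodings from their model. The model of \citet{HWZ} permits them. Our algorithms use them, together with the standard device of reverting to a no-regret algorithm when the opponent misbehaves. The work lies in finishing within $O(N)$ rounds at polynomial precision, when neither player knows which of her actions the other can tell apart.

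\subsection{Organization}
Section~\ref{sec:model} sets up the model. Section~\ref{sec:results} states the results and sketches the arguments, and Section~\ref{sec:discussion} discusses them. Complete proofs are in the appendices.

\section{Equilibrium Concept and Learning}\label{sec:model}

An $N\times N$ game, $N\ge2$, is a pair $G=(A,B)$ of matrices with entries in $[-1,1]$. Player~1 chooses a row and has payoff $u_1=A$. Player~2 chooses a column and has payoff $u_2=B$.

\subsection{The Information-Value-Free Equilibrium}

\begin{definition}[\citealp{HWZ}]
For a distribution $\tau$ on $[N]\times[N]$ and a player $i$, let
\begin{align*}
d_i^{\CE}(\tau)&=\max_{\psi:[N]\to[N]}\E_{a\sim\tau}\bigl[u_i(\psi(a_i),a_{-i})-u_i(a)\bigr],\\
d_i^{\IVF}(\tau)&=\Bigl(\E_{a\sim\tau}[u_i(a)]-\max_{j\in[N]}\E_{a\sim\tau}[u_i(j,a_{-i})]\Bigr)_+ .
\end{align*}
The \emph{distance to an IVFE}, written $d_G(\tau)$, is the largest of these four numbers. The distribution $\tau$ is an \emph{IVFE} if $d_G(\tau)=0$.
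\end{definition}

An $\varepsilon$-Nash equilibrium, viewed as a product distribution, has distance at most $\varepsilon$. It is also immediate from the definition that $d_G\le2$ and that
\begin{equation}\label{eq:lip}
|d_G(\tau)-d_G(\tau')|\le2\|\tau-\tau'\|_1,\qquad |d_G(\tau)-d_{G'}(\tau)|\le2\|G-G'\|_\infty ,
\end{equation}
where $\|\cdot\|_\infty$ is the largest absolute entry.

\begin{proposition}[\citealp{HWZ}]\label{prop:lp}
Every two-player game has an IVFE, and one can be computed from rational payoff matrices in polynomial time.
\end{proposition}

\subsection{Learning IVFE}

\paragraph{Setup}
We use the full-feedback model of \citet{HWZ}. The players know $N$ and $T$ but not the payoffs. In round $t$ they choose mixed strategies $p^t$ and $q^t$. Player~1 then observes the reward vector $Aq^t$, and player~2 observes $B^\top p^t$. The empirical history of play is $\tau_T=\frac1T\sum_{t\le T}p^t\otimes q^t$. Thus $d_i^{\CE}(\tau_T)$ is player $i$'s per-round swap regret, and $d_i^{\IVF}(\tau_T)$ is the negative part of her per-round best-in-hindsight regret.

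\begin{definition}
A player's algorithm is \emph{uncoupled} if it uses only her own past reward vectors. A \emph{learning procedure} is any measurable rule that chooses both $p^t$ and $q^t$ from a random seed and the past reward vectors of both players.
\end{definition}

Every pair of learning algorithms, uncoupled or not, is a learning procedure. We will use one classical guarantee.

\begin{proposition}[\citealp{BM}]\label{prop:bm}
There is an efficient deterministic algorithm whose cumulative swap regret on any sequence of at most $T$ reward vectors in $[-1,1]^N$ is $O(\sqrt{TN\log N})$.
\end{proposition}

\section{The Impossibility Result and Its Tightness}\label{sec:results}

Our main result assumes nothing about regret, smoothness, or running time.

\begin{theorem}\label{thm:lower}
There are absolute constants $c>0$ and $N_0$ with the following property. For every $N\ge N_0$, every $T\ge1$, and every learning procedure, there is an $N\times N$ game $G$ in which, with probability at least $9/10$,
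\[
d_G(\tau_T)\ \ge\ \max\bigl\{d_1^{\CE}(\tau_T),\,d_2^{\CE}(\tau_T),\,d_2^{\IVF}(\tau_T)\bigr\}\ \ge\ c\min\{1,N/T\}.
\]
\end{theorem}

The bound is matched by algorithms that meet the usual requirements of online learning.

\begin{theorem}\label{thm:upper}
There are an absolute constant $C$ and deterministic uncoupled algorithms $\mathcal L_1,\mathcal L_2$ such that, for all $N$ and $T$:
\begin{enumerate}
\item if the players use $\mathcal L_1$ and $\mathcal L_2$, then $d_G(\tau_T)\le C\min\{1,N/T\}$ in every $N\times N$ game $G$;
\item against any sequence of rewards, each algorithm has per-round swap regret at most $C\sqrt{N\log N/T}$.
\end{enumerate}
The algorithms run in time polynomial in $N$ and $T$, and they read rewards only to precision $T^{-4}$.
\end{theorem}

Theorem~\ref{thm:upper} also covers games with at most $N$ actions per player. A player can pad her action set with copies, and merging the copies afterwards does not increase the distance.

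\begin{corollary}\label{cor:rate}
For all $N\ge2$ and $T\ge1$,
\[
\inf\ \sup_G\ \E[d_G(\tau_T)]=\Theta(\min\{1,N/T\}),
\]
whether the infimum is over all learning procedures or only over pairs of deterministic uncoupled algorithms.
\end{corollary}

The next statement has the form of the theorem of \citet{HWZ}.

\begin{corollary}\label{cor:general}
Fix any two learning algorithms, defined for all $N$ and $T$. There are games $G_T$ with $\max\{T,N_0\}$ actions per player such that, for every $T$, we have $d_{G_T}(\tau_T)\ge c$ with probability at least $9/10$. More precisely, with this probability either some player has swap regret at least $c$, or player~2 has best-in-hindsight regret at most $-c$.
\end{corollary}

The algorithms of \citet{PR} and \citet{DDFG} have vanishing swap regret even when $N=T$. For them, the second alternative is the one that occurs.

\begin{corollary}\label{cor:nash}
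Let $N\ge N_0$. Suppose that a randomized algorithm makes adaptive queries $(p,q)\mapsto(Aq,B^\top p)$ on pairs of mixed strategies and, in every $N\times N$ game, outputs with probability at least $1/2$ a distribution $\tau$ with $d_G(\tau)<c$. Then it needs at least $cN$ queries in the worst case. The same holds for finding a $(c/2)$-Nash equilibrium. With $N$ queries, both problems can be solved exactly.
\end{corollary}

Theorem~\ref{thm:lower} is proved in Appendix~\ref{app:lower}, Theorem~\ref{thm:upper} in Appendix~\ref{app:upper}, and the corollaries in Appendix~\ref{app:cor}. We outline the two theorems here.

\begin{proof}[Proof sketch of Theorem~\ref{thm:lower}]
\textbf{Construction.}
Divide the actions into $\Theta(N)$ short \emph{chains}, and join the chains end to end in a random order. This produces one path and possibly some cycles. An action stands for a position on this graph together with an intensity. Player~1 is paid to copy player~2. Player~2 is paid to move forward when the intensity is high, backward when it is moderate, and to the start of the path when it is low. Finally, add independent Gaussian noise of order $1/\sqrt{\log N}$ to every payoff.

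\textbf{Analysis.}
There are three steps.
\begin{enumerate}
\item Player~2 has an essentially unique best response to every belief. If she uses her information and gains nothing from it, her play concentrates at one point, which must lie near the end of the path. In fact, her probability of playing outside the final chain is $O(d_G(\tau))$.
\item Each round explores one new direction in each player's strategy space. So after $t$ rounds, only $O(t)$ chains have been explored to more than a small constant degree.
\item Rewiring two links changes which chain is final, and it alters only $O(1)$ payoffs. For a random choice of links among little-explored chains, the noise hides the change. Hence the final chain is rarely among the $O(t)$ explored ones.
\end{enumerate}
Player~2 therefore spends $\Omega(\min\{N,T\})$ rounds playing largely outside the final chain, and the first step turns this into the bound.
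\end{proof}

\begin{proof}[Proof sketch of Theorem~\ref{thm:upper}]
The players learn their own matrices in $N$ rounds. A player whose matrix has approximate rank $r$ can \emph{receive} about $r$ numbers per round through her reward vector, and she can \emph{describe} her matrix with $O(rN)$ numbers. So the player of smaller rank can send her matrix to the other in $O(N)$ rounds. The recipient computes an IVFE and returns one of its marginals, which is enough for the pair to carry it out.
\end{proof}

\section{Discussion}\label{sec:discussion}

\subsection{Algorithmic Collusion}

\citet{HWZ} argue that a ban on generating valuable information conflicts with rationalizable learning. Our results locate the range in which this conflict is unavoidable in the worst case. When the horizon is at most proportional to the number of actions, no choice of algorithms escapes it, even with central coordination. When the horizon is much longer, both requirements can be met.

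The algorithms that meet them, however, transmit one player's payoff matrix to the other. An information-value-free history of play is therefore no evidence that the players kept their data private.

\subsection{Open Questions}

Our constant $c$ is extremely small, and we have not tried to optimize it. Our algorithms are communication protocols, and we do not know whether a natural adaptive rule achieves the rate $N/T$. We also leave open the optimal rate for more than two players, and the optimal rate when a player sees only her rewards against a sampled action of the opponent.

\section*{Appendices}
\appendix

\section{Proofs for the Lower Bound}\label{app:lower}

\subsection{Proof of Theorem~\ref{thm:lower}}\label{app:main}

We allow payoffs in $[-2,2]$ and halve them at the end. We regard a pair of $N\times N$ matrices as a vector in $\R^{2N^2}$, with Euclidean norm $\|\cdot\|$. Fix the absolute constants
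\[
k=10^9,\qquad \eta=k^{-2},\qquad \kappa=3(k+1)(k+2),\qquad \lambda=\frac{\eta^2}{3000\kappa^2},\qquad c_0=\frac{\lambda}{800\kappa}.
\]
Put $n=\lfloor N/\kappa\rfloor-1$ and $T_0=\lfloor c_0N\rfloor$. Throughout, $N$ is sufficiently large. In particular $n\ge N/(2\kappa)$ and $T_0\ge c_0N/2\ge 2$.

\paragraph{Construction}
\emph{The graph.} Take $n+1$ disjoint directed paths, called \emph{chains} and numbered $0,\dots,n$. Each consists of six edges of length one, called \emph{cells}. A \emph{link} is a pair $(a,b)\in\{0,\dots,n\}\times\{1,\dots,n\}$. A \emph{wiring} is a set $M$ of $n$ links with distinct first coordinates and distinct second coordinates.

For each $(a,b)\in M$, identify the last vertex of chain $a$ with the first vertex of chain $b$. The resulting graph $\Gamma$ is the disjoint union of one directed path and some directed cycles, each of length at least six. The path starts at the first vertex $s$ of chain $0$. It ends with the only chain that is not the first coordinate of a link in $M$. We call this the \emph{final chain}, and we call its sixth cell the \emph{last cell}.

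Let $V$ be the vertex set, and treat $\Gamma$ as a metric graph with path distance $\dist$. If $\theta\in\Gamma$ lies a fraction $t$ of the way along the cell $(v,v')$, put $\iota(\theta)=(1-t)e_v+te_{v'}\in\R^V$. Let
\[
X=\{\rho\,\iota(\theta):\ \rho\in[0,1],\ \theta\in\Gamma\}.
\]
This is the set of nonnegative vectors of $\ell_1$-norm at most one whose support lies in a single cell.

\emph{The map.} Attach one temporary cell after the last cell, and extend $\iota$ to it by dropping the coordinate of its new vertex. For $\theta\in\Gamma$ and $\sigma\in[-1,1]$, let $\Phi_\sigma(\theta)$ be the point reached by moving $\theta$ a signed distance $\sigma$ along the orientation. Backward motion stops if it reaches $s$. For $x=\rho\,\iota(\theta)\in X$, define
\[
R(x)=\min\{1,\ |4\rho-1|+4x_s\},\qquad \sigma(\rho)=\max\{-1,\min\{1,8\rho-5\}\},
\]
\[
f(x)=\begin{cases}R(x)\,e_s,&\rho\le1/4,\\ R(x)\,\iota\bigl(\Phi_{\sigma(\rho)}(\theta)\bigr),&\rho>1/4.\end{cases}
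\]
Then $f$ maps $X$ to $X$. Define $\varphi(x)\in\R^V$ by $\varphi(x)_v=f(x)_v$ if $f(x)_v>0$, and $\varphi(x)_v=-1$ otherwise.

\emph{The game.} Both players have the same actions. An action is a label $(e,\alpha,\beta)$, where $e$ is a cell, $\alpha,\beta\in\{0,1/k,\dots,1\}$, and $\alpha+\beta\le1$. If $e=(v,v')$, the label represents the point $\alpha e_v+\beta e_{v'}\in X$. Each chain thus has $\kappa$ actions, and the set of labels does not depend on $M$. We bring the total to $N$ with extra actions that represent $0$ and belong to no chain.

The game $G(M)$ has the following payoffs when the row action represents $x$ and the column action represents $y$:
\[
A(x,y)=\ip xy-\tfrac12\|x\|_2^2,\qquad B(x,y)=\ip y{\varphi(x)}-\tfrac12\|y\|_2^2 .
\]
All of them lie in $[-3/2,1/2]$. The hard instance is
\[
G'=G(M)+\gamma Z,\qquad \gamma=\frac{\eta}{3\sqrt{\log N}},
\]
where $M$ is a uniformly random wiring and $Z$ is an independent standard Gaussian vector in $\R^{2N^2}$. Its distribution depends on neither the procedure nor $T$.

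We extend the given procedure measurably, in an arbitrary way, to feedback outside the payoff range and to rounds after $T$. It can then be run for $T_0$ rounds on any pair of real matrices.

\paragraph{Analysis}
We need three lemmas. The first says that each link affects only a constant number of payoffs.

\begin{lemma}\label{lem:local}
There are vectors $G_0$ and $D_{ab}$ in $\R^{2N^2}$, the latter indexed by links, such that
\begin{equation}\label{eq:affine}
G(M)=G_0+\sum_{(a,b)\in M}D_{ab}
\end{equation}
for every wiring $M$. The $D_{ab}$ have pairwise disjoint supports and satisfy $\|D_{ab}\|^2\le2\kappa^2$. In every nonzero entry of $D_{ab}$, both actions belong to chain $a$ or chain $b$.
\end{lemma}

The second locates the approximate equilibria.

\begin{lemma}\label{lem:locate}
Let $M$ be a wiring, let $\|G'-G(M)\|_\infty\le\eta$, and let $\tau$ be any distribution on action pairs. Put $d=\max\{d_1^{\CE}(\tau),d_2^{\CE}(\tau),d_2^{\IVF}(\tau)\}$, computed in $G'$. Then
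\[
\Pr_\tau[\text{the column action is outside the final chain}]\le d/\eta^2 .
\]
\end{lemma}

The third says that the final chain cannot be found early.

\begin{lemma}\label{lem:hide}
Run any learning procedure on the hard instance. With probability at least $0.95$, each of $q^1,\dots,q^{T_0}$ puts mass at most $1/2$ on the final chain.
\end{lemma}

By the Gaussian tail bound, $\|\gamma Z\|_\infty\le\eta$ except with probability $2N^2\cdot2N^{-9/2}\le0.05$. Averaging in Lemma~\ref{lem:hide} therefore gives a fixed wiring $M$ and a fixed game $G'$ with $\|G'-G(M)\|_\infty\le\eta$ for which the event of that lemma has probability at least $9/10$ over the seed. The payoffs of $G'$ lie in $[-2,2]$.

On this event, the column marginal of $\tau_T$ puts mass at least $\frac12\min\{1,T_0/T\}$ outside the final chain. Lemma~\ref{lem:locate} gives $d\ge\frac12\eta^2\min\{1,T_0/T\}$. Halving all payoffs halves both the feedback and $d$, so the theorem holds with $c=\eta^2c_0/8$. \qed

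\subsection{Proof of Lemma~\ref{lem:local}}

Say that a cell $e'$ has \emph{offset} $j\in\{-2,\dots,2\}$ from a cell $e$ if it lies $j$ cells ahead of $e$ in $\Gamma$. If there is no such $j$, the offset is \emph{none}. This is well defined because cycles have length at least six. We claim that each payoff depends only on the two labels and on the offset between their cells. Entries involving an extra action do not depend on $M$ at all.

For $A$ the claim is clear. For $B$, write
\[
B(x,y)=-\|y\|_1-\tfrac12\|y\|_2^2+\sum_{v:\,f(x)_v>0}y_v\bigl(1+f(x)_v\bigr).
\]
The norms of $x$ and $y$, and the coordinates $x_s$ and $y_s$, are determined by the labels. If $\|x\|_1\le1/4$, only $v=s$ can contribute to the sum, and the claim follows.

Otherwise, let $e$ be the cell in the label of $x$. The point $\Phi_{\sigma(\rho)}(\theta)$ lies in $e$ or an adjacent cell, at a position relative to $e$ that is determined by the label. The sum therefore vanishes when the offset is none, and in the other cases it is determined by the labels and the offset. Dropping the temporary vertex has no effect on this, since no $y$ has such a coordinate.

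Let $G_0$ be obtained by computing offsets inside each chain, with no links present. A link $(a,b)$ changes an offset only when one cell is among the last two of $a$ and the other is among the first two of $b$. These offsets are none in $G_0$, even if $a=b$. Let $D_{ab}$ be the resulting change in payoffs. This proves \eqref{eq:affine}.

An entry in the support of $D_{ab}$ determines $(a,b)$, because the first two and last two cells of a chain are distinct. Finally, $D_{ab}$ has at most $4(\kappa/3)^2$ nonzero entries, each of absolute value at most $2$. \qed

\subsection{Proof of Lemma~\ref{lem:locate}}

We use two properties of $f$, proved in Appendix~\ref{app:map}.

\begin{lemma}\label{lem:map}
The map $f$ is $56$-Lipschitz in the $\ell_1$-norm. If $x\in X$ and $\|f(x)-x\|_1\le1/100$, then $\|x\|_1>1/2$ and $x$ is supported on the last cell.
\end{lemma}

Lemma~\ref{lem:locate} is trivial if $d>\eta^2$, so assume $d\le\eta^2$. We write $x$ and $y$ for the random points represented by the two actions under $\tau$. A difference of two points of $X$ has at most four nonzero coordinates, so its $\ell_1$-norm is at most twice its $\ell_2$-norm.

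\paragraph{Best responses are essentially unique}
Let $\mu$ be any distribution on row actions. Put $\bar\varphi=\E_\mu[\varphi(x)]$, and let $y_\mu=\bar\varphi_+$ be its coordinatewise positive part.

We first check that $y_\mu\in X$. If $\bar\varphi_v>0$, then $\Pr_\mu[f(x)_v>0]>1/2$. Any two such vertices therefore lie in the support of a common $f(x)$, so they are adjacent. Since $\Gamma$ has no triangle, $y_\mu$ is supported on one cell. Also $y_\mu\le\E_\mu[f(x)]$ coordinatewise, so $\|y_\mu\|_1\le1$.

Write $\bar\varphi=\bar\varphi_+-\bar\varphi_-$. In $G(M)$, the payoff of a point $y'$ against $\mu$ is
\[
\tfrac12\|y_\mu\|_2^2-\tfrac12\|y'-y_\mu\|_2^2-\ip{y'}{\bar\varphi_-}.
\]
Rounding $y_\mu$ down to multiples of $1/k$ gives an action with payoff at least $\frac12\|y_\mu\|_2^2-\eta$. An $\eta$-best response to $\mu$ in $G'$ is a $3\eta$-best response in $G(M)$. Consequently,
\begin{equation}\label{eq:br}
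\text{every $\eta$-best response $y'$ to $\mu$ in $G'$ satisfies }\ \|y'-y_\mu\|_2^2\le8\eta .
\end{equation}

\paragraph{The column action concentrates}
From now on let $\mu$ be the row marginal of $\tau$. Let $j^*$ be a best response to $\mu$ in $G'$, and let it represent $y^*$. For a column action $j$ of positive probability, let $\mu_j$ be the conditional distribution of the row action. Let $r_j(j')\ge0$ be the amount by which $j'$ falls short of a best response to $\mu_j$ in $G'$. Averaging over $j$ under $\tau$,
\[
\E[r_j(j)]=d_2^{\CE}(\tau)\le d,\qquad \E[r_j(j^*)]\le d_2^{\CE}(\tau)+d_2^{\IVF}(\tau)\le2d .
\]
By Markov's inequality, both $j$ and $j^*$ are $\eta$-best responses to $\mu_j$ except with probability $3d/\eta$. Applying \eqref{eq:br} to each of them gives
\begin{equation}\label{eq:conc}
\Pr_\tau\bigl[\|y-y^*\|_2^2>32\eta\bigr]\le3d/\eta .
\end{equation}
We always have $\|y-y^*\|_2^2\le2$, and $3d/\eta\le3\eta$. Hence $\E\|y-y^*\|_2^2\le38\eta$.

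\paragraph{The row action follows it}
By always playing the label $j^*$, player~1 would gain at most $d$ in $G'$, and so at most $3\eta$ in $G(M)$. Since $A(x,y)=\frac12\|y\|_2^2-\frac12\|x-y\|_2^2$, this means that
\[
\E\|x-y\|_2^2\le\E\|y^*-y\|_2^2+6\eta\le44\eta .
\]
Thus $\E\|x-y^*\|_1\le2(\sqrt{38}+\sqrt{44})/k\le26/k$. By Lemma~\ref{lem:map},
\[
\E\|f(x)-f(y^*)\|_1\le\varepsilon:=1500/k .
\]

\paragraph{The point $y^*$ is almost fixed}
Put $w=f(y^*)$ and $\varepsilon_v=\E|f(x)_v-w_v|$, so that $\sum_v\varepsilon_v\le\varepsilon$. For every $v$ we have $0\le(y_\mu)_v\le w_v+\varepsilon_v$. If $w_v>0$, then Markov's inequality gives
\[
\bar\varphi_v=\E[f(x)_v]-\Pr[f(x)_v=0]\ge w_v-\varepsilon_v-\varepsilon_v/w_v .
\]
In that case $w_v-(y_\mu)_v\le\min\{w_v,\ \varepsilon_v+\varepsilon_v/w_v\}\le\varepsilon_v+\sqrt{\varepsilon_v}$. Since $w$ has at most two positive coordinates, $\|y_\mu-w\|_1\le\varepsilon+2\sqrt\varepsilon$. By \eqref{eq:br}, $\|y^*-y_\mu\|_1\le6/k$. Altogether,
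\[
\|f(y^*)-y^*\|_1\le6/k+\varepsilon+2\sqrt\varepsilon\le1/100 .
\]

By Lemma~\ref{lem:map}, $y^*$ has mass more than $1/2$ on the two vertices of the last cell. An action outside the final chain has no mass there, so it is at $\ell_2$-distance more than $1/4$ from $y^*$. By \eqref{eq:conc}, such actions have total probability at most $3d/\eta\le d/\eta^2$. \qed

\subsection{Proof of Lemma~\ref{lem:map}}\label{app:map}

We have $\|\iota(\theta)-\iota(\theta')\|_1\le2\dist(\theta,\theta')$, including on the temporary cell. In the other direction, for $\theta,\theta'\in\Gamma$,
\begin{equation}\label{eq:iota}
\|\iota(\theta)-\iota(\theta')\|_1<2\quad\Longrightarrow\quad\dist(\theta,\theta')\le\|\iota(\theta)-\iota(\theta')\|_1 .
\end{equation}
Indeed, the hypothesis says that the two supports share a vertex. Let $\theta$ and $\theta'$ be at distances $t$ and $t'$ from it. If they lie in one cell, the norm is $2|t-t'|$. Otherwise it is $2\max\{t,t'\}\ge t+t'$.

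\paragraph{Lipschitz bound}
Let $x=\rho\,\iota(\theta)$, $x'=\rho'\iota(\theta')$, and $\varepsilon=\|x-x'\|_1$. Then $|\rho-\rho'|\le\varepsilon$. The function $R$ is $8$-Lipschitz, so $f$ is $8$-Lipschitz on $\{\rho\le1/4\}$. The two formulas for $f$ agree at $\rho=1/4$: either $x_s=0$ and $R(x)=0$, or $x_s>0$ and $\Phi_{-1}(\theta)=s$.

Suppose that $\rho,\rho'\ge1/4$. If $\varepsilon\ge1/4$, then $\|f(x)-f(x')\|_1\le2\le8\varepsilon$. Otherwise $\|\iota(\theta)-\iota(\theta')\|_1\le2\varepsilon/\rho\le8\varepsilon<2$, and \eqref{eq:iota} gives $\dist(\theta,\theta')\le8\varepsilon$. As $\sigma$ is $8$-Lipschitz, the two shifted points are within distance $16\varepsilon$. So $\|f(x)-f(x')\|_1\le32\varepsilon+8\varepsilon=40\varepsilon$.

If $\rho<1/4<\rho'$, compare both points with $x''=\iota(\theta')/4$. We have $\|x'-x''\|_1\le\varepsilon$ and $\|x-x''\|_1\le2\varepsilon$, which gives the bound $40\varepsilon+16\varepsilon=56\varepsilon$.

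\paragraph{Approximate fixed points}
Let $\|f(x)-x\|_1\le0.01$. Suppose first that $\rho\le1/4$, and put $z=\rho-x_s$. Then $f(x)=(1-4z)e_s$, so $z\le0.01$. It follows that $f(x)_s-x_s\ge0.96-0.25$, a contradiction.

So $\rho>1/4$. Put $\Theta=\Phi_{\sigma(\rho)}(\theta)$. Whenever $\Theta\in\Gamma$, we have $\|f(x)\|_1=R(x)$, hence $|R(x)-\rho|\le0.01$ and $\rho\|\iota(\Theta)-\iota(\theta)\|_1\le0.02$. By \eqref{eq:iota}, we then have $\dist(\Theta,\theta)\le0.08$.

If $\rho\le1/2$, then $\sigma(\rho)=-1$ and $\Theta\in\Gamma$. A backward step can be this short only if $\theta$ is within $0.08$ of $s$. But then $x_s\ge0.23$ and $R(x)\ge0.92$, contradicting $|R(x)-\rho|\le0.01$.

So $\rho>1/2$ and $R(x)=1$. If $\theta$ is outside the last cell, then $\Theta\in\Gamma$, so $\rho\ge0.99$ and $\sigma(\rho)=1$. This gives $\dist(\Theta,\theta)=1$, again a contradiction. \qed

\subsection{Proof of Lemma~\ref{lem:hide}}

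By conditioning on the seed, we may assume that the procedure is deterministic.

\paragraph{Exposed chains}
Let $Q_t$ and $Q'_t$ be the orthogonal projections onto the spans of $q^1,\dots,q^t$ and of $p^1,\dots,p^t$. Define an orthogonal projection on pairs of matrices by $P_t(A,B)=(AQ_t,\,Q'_tB)$. The feedback of the first $t$ rounds carries the same information as $P_1G',\dots,P_tG'$. Write $\cF_t$ for this information. The projections $P_t$ increase with $t$, and $P_t$ is determined by $\cF_{t-1}$.

Call a chain \emph{exposed in round $t$} if the sum of $(Q_t)_{jj}+(Q'_t)_{jj}$ over its actions $j$ exceeds $\lambda$. An exposed chain stays exposed, and exposure in round $t$ is determined by $\cF_{t-1}$. Both projections have trace at most $t$, so at most $2T_0/\lambda$ chains are exposed in round $T_0$. We record that
\begin{equation}\label{eq:few}
\frac{2T_0}{\lambda n}\le\frac{4\kappa c_0}{\lambda}=\frac1{200}.
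\end{equation}

If $Q$ is an orthogonal projection and $w$ is supported on a set $J$ of coordinates, then
\begin{equation}\label{eq:trace}
\|Qw\|_2^2=w^\top Qw\le\|w\|_2^2\sum_{j\in J}Q_{jj},
\end{equation}
because the $J\times J$ submatrix of $Q$ is positive semidefinite. In particular, let $J$ be the set of actions of a chain that is not exposed in round $t$. Since $Q_tq^t=q^t$ and $\|q^t\|_2\le1$,
\[
q^t(J)=\ip{Q_t\mathbf 1_J}{q^t}\le\sqrt{\kappa\lambda}\le1/2 .
\]
Let $\pi$ be the probability that the final chain is exposed in round $T_0$. It now suffices to prove that $\pi\le0.05$.

\paragraph{A likelihood-ratio bound}
We use the following lemma, proved in Appendix~\ref{app:mixture}.

\begin{lemma}\label{lem:mixture}
Let $Z$ be a standard Gaussian vector. Let $0=P_0\preceq P_1\preceq\dots\preceq P_{T_0}$ be orthogonal projections such that $P_t$ is determined by $\cF_{t-1}$, where $\cF_t$ is generated by $P_1Z,\dots,P_tZ$. Let $\delta_1,\dots,\delta_m$ be fixed, pairwise orthogonal vectors with $\|\delta_i\|^2\le S$. Let $\nu_1,\dots,\nu_m\le T_0$ be stopping times such that $\xi_i=P_{\nu_i}\delta_i$ always satisfies $\|\xi_i\|^2\le K$. Put
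\[
L_i=\exp\bigl(\ip{\xi_i}Z-\tfrac12\|\xi_i\|^2\bigr).
\]
Then $L_i$ is the likelihood ratio, on $\cF_{\nu_i}$, of the law of $Z+\delta_i$ to the law of $Z$. Moreover,
\[
\E\Bigl[\Bigl(\frac1m\sum_{i=1}^mL_i-1\Bigr)^2\Bigr]\le e^{3K}\sqrt{2SK/m}.
\]
\end{lemma}

\paragraph{Two ways to complete a partial wiring}
A \emph{configuration} consists of distinct chains $u,u'\in\{0,\dots,n\}$, a chain $b_0\in\{1,\dots,n\}$, and a set
\[
M_0=\{(a_i,b_i):1\le i\le m\},\qquad m=n-1,
\]
of links that matches $\{0,\dots,n\}\setminus\{u,u'\}$ perfectly with $\{1,\dots,n\}\setminus\{b_0\}$. For each $i$, define two wirings:
\begin{align*}
M_i&=\bigl(M_0\setminus\{(a_i,b_i)\}\bigr)\cup\{(a_i,b_0),\,(u',b_i)\},\\
M'_i&=\bigl(M_0\setminus\{(a_i,b_i)\}\bigr)\cup\{(a_i,b_0),\,(u,b_i)\}.
\end{align*}
The final chain of $M_i$ is $u$, and the final chain of $M'_i$ is $u'$.

Fix a configuration, and define $G(M_0)$ by formula \eqref{eq:affine}. Let $\Pr_0$, $\Pr_i$, and $\Pr'_i$ refer to runs of the procedure on $G(M_0)+\gamma Z$, $G(M_i)+\gamma Z$, and $G(M'_i)+\gamma Z$.

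Let $\nu$ be the last round in $\{0,\dots,T_0\}$ in which neither $u$ nor $u'$ is exposed. Let $\nu_i$ be the last such round in which none of $u,u',a_i,b_i,b_0$ is exposed. These are stopping times, because exposure is determined one round in advance. Consider the events
\[
E=\{\nu<T_0\text{ and $u$ is exposed in round }\nu+1\},\qquad F_i=\{\nu_i=\nu\}.
\]
Both $E\cap F_i$ and $E^c\cap F_i$ belong to $\cF_{\nu_i}$.

We apply Lemma~\ref{lem:mixture} under $\Pr_0$ to the vectors
\[
\delta_i=\frac{G(M_i)-G(M_0)}\gamma=\frac{D_{a_ib_0}+D_{u'b_i}-D_{a_ib_i}}\gamma .
\]
The $3m$ links appearing here are distinct. So by Lemma~\ref{lem:local}, the $\delta_i$ are pairwise orthogonal and
\[
\|\delta_i\|^2\le S:=54\kappa^2\eta^{-2}\log N .
\]
The nonzero entries of $\delta_i$ involve at most four chains, none of which is exposed in round $\nu_i$. Apply \eqref{eq:trace} to each row of the first matrix of $\delta_i$ and to each column of the second. This gives
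\[
\|P_{\nu_i}\delta_i\|^2\le4\lambda S\le K:=\tfrac1{12}\log N .
\]
Since $m=\Theta(N)$, the bound in Lemma~\ref{lem:mixture} is $O(N^{-1/4}\log N)$. Let $\zeta$ be its square root, so that $\zeta\to0$ uniformly over configurations and procedures. Then
\[
\frac1m\sum_i\Pr\nolimits_i[E\cap F_i]=\frac1m\sum_i\E_0\bigl[L_i\mathbf 1_{E\cap F_i}\bigr]\le\E_0\Bigl[\mathbf 1_E\cdot\frac1m\sum_iL_i\Bigr]\le\Pr\nolimits_0[E]+\zeta .
\]
The same argument applies to the wirings $M'_i$ and the event $E^c$. Adding the two inequalities gives
\begin{equation}\label{eq:two}
\frac1m\sum_i\Bigl(\Pr\nolimits_i[E\cap F_i]+\Pr\nolimits'_i[E^c\cap F_i]\Bigr)\le1+2\zeta .
\end{equation}

\paragraph{Averaging}
Now choose the configuration and its marked link $(a_i,b_i)$ uniformly at random. These data are in bijection with the wiring $M_i$ together with the ordered pair of distinct links $(u',b_i),(a_i,b_0)$ in it. So $M_i$ is a uniformly random wiring. Given $M_i$ and the noise, each of $u',a_i,b_i,b_0$ is uniform on a set of $n$ chains.

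The run depends only on $M_i$ and the noise. By \eqref{eq:few}, the probability that one of these four chains is exposed in round $T_0$ is therefore at most $0.02$. If none of them is, while $u$ is, then $E\cap F_i$ occurs. So the first term of \eqref{eq:two} has average at least $\pi-0.02$.

Symmetrically, in the run with wiring $M'_i$, none of $u,a_i,b_i,b_0$ is exposed in round $T_0$ with probability at least $0.98$. In that case $E^c\cap F_i$ occurs. So the second term has average at least $0.98$.

We conclude that $\pi\le0.04+2\zeta$, which is at most $0.05$ for large $N$. \qed

\subsection{Proof of Lemma~\ref{lem:mixture}}\label{app:mixture}

Orthogonal components of a standard Gaussian vector are independent. By induction on $t$, the conditional law of $(I-P_t)Z$ given $\cF_t$ is therefore standard Gaussian on the range of $I-P_t$. This has two consequences.

First, the law of $Z+\delta_i$ has density $\exp(\ip{\delta_i}Z-\frac12\|\delta_i\|^2)$ with respect to the law of $Z$, and the conditional expectation of this density given $\cF_{\nu_i}$ is $L_i$. This is the first assertion.

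Second, suppose that $H=\sum_th_t$, where $h_t$ is determined by $\cF_{t-1}$ and lies in the range of $P_t-P_{t-1}$. Conditioning on one round at a time gives
\begin{equation}\label{eq:mart}
\E\exp\bigl(\ip HZ-\tfrac12\|H\|^2\bigr)=1 .
\end{equation}
Each $\xi_i=\sum_t\mathbf 1\{t\le\nu_i\}(P_t-P_{t-1})\delta_i$ has this form, and so does every fixed linear combination of the $\xi_i$. Put $C_{ij}=\ip{\xi_i}{\xi_j}$. Taking $H=\xi_i$, $H=4\xi_i$, and $H=\xi_i+\xi_j$ in \eqref{eq:mart} yields
\[
\E[L_i]=1,\qquad\E[L_i^4]\le e^{6K},\qquad\E\bigl[L_iL_je^{-C_{ij}}\bigr]=1 .
\]
Using $1-e^{-z}\le|z|$ and the Cauchy--Schwarz inequality twice, we get
\begin{equation}\label{eq:cov}
\E[L_iL_j]-1=\E\bigl[L_iL_j(1-e^{-C_{ij}})\bigr]\le e^{3K}\bigl(\E[C_{ij}^2]\bigr)^{1/2}.
\end{equation}

If $\nu_i\le\nu_j$, then $P_{\nu_j}\xi_i=\xi_i$, so $C_{ij}=\ip{\xi_i}{\delta_j}$. Hence on every run $C_{ij}^2\le\ip{\xi_i}{\delta_j}^2+\ip{\xi_j}{\delta_i}^2$. The $\delta_j$ are orthogonal, so Bessel's inequality gives $\sum_j\ip{\xi_i}{\delta_j}^2\le SK$ for each $i$. Thus $\sum_{i,j}C_{ij}^2\le2mSK$. Averaging \eqref{eq:cov} over all $m^2$ pairs, and using the concavity of the square root, proves the second assertion. \qed

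\section{Proof of Theorem~\ref{thm:upper}}\label{app:upper}

All implied constants in this appendix are absolute. Each player rounds every reward to the nearest multiple of $T^{-4}$.

Let $C_1\ge4$ be a constant large enough that Stages 1--3 below take at most $C_1N$ rounds. If $T\le C_1N$, both players run the algorithm of Proposition~\ref{prop:bm}, and the first assertion follows from $d_G\le2$. So assume $T>C_1N$.

\paragraph{Construction}
\emph{Stage 1: learning one's own payoffs.} In round $j\le N$, both players play action $j$. Consider either player. Let $h_j$ be her rounded reward vector in round $j$, and put $g_j=h_j-h_1$, so that $\|g_j\|_2\le2\sqrt N$. She computes a set $J\subseteq\{2,\dots,N\}$ with two properties:
\begin{enumerate}
\item[(i)] each $g_j$ with $j\in J$ is at distance at least $1/T$ from the span of $\{g_i:i\in J\setminus\{j\}\}$;
\item[(ii)] every $g_j$ is at distance at most $4/T$ from the span of $\{g_i:i\in J\}$.
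\end{enumerate}
Such a set can be found by a volume argument, as in rank-revealing factorizations \citep{GE}. Start with $J=\emptyset$, and repeatedly remove an index that violates (i) or add one that violates (ii). Let $\operatorname{vol}(J)$ be the $|J|$-dimensional volume of the parallelepiped spanned by $\{g_i:i\in J\}$. Each step at least doubles $\operatorname{vol}(J)(T/2)^{|J|}$. This quantity starts at $1$ and never exceeds $(T\sqrt N)^N$, so there are $O(N\log T)$ steps.

We call $r=|J|$ the player's \emph{rank}. By (i), all real coefficients $z_i$ satisfy
\begin{equation}\label{eq:coef}
\max_{j\in J}|z_j|\le T\Bigl\|\sum_{i\in J}z_ig_i\Bigr\|_2 .
\end{equation}

\emph{Sending messages.} A \emph{word} is an integer in $\{0,\dots,T\}$. Suppose that the sender knows a subset $J'$ of the receiver's set $J$. She sends words $(w_j)_{j\in J'}$ in one round by playing each $j\in J'$ with probability $z_j=w_j/(NT)$, and action $1$ with the remaining probability.

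The receiver sees $h_1+\sum_jz_jg_j$ with an error of at most $2T^{-4}$ in each coordinate. She subtracts $h_1$ and projects onto the span of $\{g_i:i\in J\}$. By \eqref{eq:coef}, this recovers each $z_j$ to within $2\sqrt N\,T^{-3}<1/(2NT)$, and so it recovers the words exactly.

A sender who knows no element of $J$ can still send one word in $N-1$ rounds, by sending it with $J'=\{j\}$ for $j=2,\dots,N$ in turn. A receiver of positive rank reads the round with $j=\min J$. Both players can send at the same time, since a reward vector depends only on the opponent's strategy.

\emph{Stage 2: exchanging ranks.} Each player sends two words by the slow method. She sends $(r,\min J)$ if $r\ge1$. If $r=0$, she sends $(0,a^*)$, where $a^*$ is an action maximizing $h_1$.

A player of rank zero plays $a^*$ in all later rounds. By (ii), this is an $O(1/T)$-best response to every action of the opponent. If the opponent has positive rank, she has received $a^*$, and in all later rounds she plays an action maximizing her own vector $h_{a^*}$. So if either rank is zero, the players settle on a pure profile $\tau^*$ with $d_G(\tau^*)=O(1/T)$. Otherwise each knows both ranks and one element of the other's set, and they continue.

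\emph{Stage 3: computing an equilibrium.} Each player sends her set $J$, one word per round. Call the player of larger rank the \emph{leader}, choosing player~1 in a tie, and call the other the \emph{follower}.

Let the follower have rank $r$ and set $J$. She writes the projection of each $g_j$ onto the span of $\{g_i:i\in J\}$ as $\sum_{i\in J}z_{ij}g_i$. By \eqref{eq:coef}, $|z_{ij}|\le2T\sqrt N$. She sends $h_1$, the vectors $g_i$ for $i\in J$, and the coefficients $z_{ij}$ rounded to multiples of $T^{-2}$. These are $(2r+1)N$ numbers of $O(1)$ words each. The leader can receive at least $r$ words per round, so this takes $O(N)$ rounds. By (ii), the message determines each of the follower's payoffs to within $4/T+2N/T^2+T^{-4}\le7/T$.

The leader now knows a game within $7/T$ of $G$ in every entry. She computes an IVFE $\tau^*$ of this game by Proposition~\ref{prop:lp}. By \eqref{eq:lip}, $d_G(\tau^*)\le14/T$. Let $\tau^*(j)$ be the marginal probability of the follower's action $j$. The leader sends the $N$ words $n_j=\lfloor T\tau^*(j)\rfloor$.

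\emph{Stage 4: playing it.} Put $\pi_j=n_j/\sum_in_i$. The distribution $\pi$ is within $2N/T$ of the follower's marginal in $\ell_1$-norm. In the $t$-th round of this stage, the follower plays the smallest action $j$ that maximizes
\[
t\pi_j-(\text{number of earlier plays of $j$ in this stage}).
\]
These numbers sum to one, so the maximum is positive and $\tau^*(j)>0$. The leader can compute the same $j$, and she plays the conditional distribution of her own action under $\tau^*$ given $j$.

\paragraph{Analysis}
After $t$ rounds of Stage~4, no action $j$ has been played more than $t\pi_j+1$ times. The vector of counts is therefore within $2N$ of $t\pi$ in $\ell_1$-norm, and the total play in those rounds is within $4N$ of $t\tau^*$. The earlier stages take $O(N)$ rounds. So in all cases, including that of rank zero,
\[
\Bigl\|\sum_{t'\le t}p^{t'}\otimes q^{t'}-t\tau^*\Bigr\|_1=O(N)\quad\text{for all }t\le T,\qquad d_G(\tau^*)=O(1/T).
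\]
By \eqref{eq:lip}, $d_G(\tau_T)=O(N/T)$, which is the first assertion. It also follows that each player's cumulative swap regret, computed from rounded rewards, never exceeds $C_2N$ for a constant $C_2$.

To obtain the second assertion, add a safeguard. A player switches permanently to a fresh copy of the algorithm of Proposition~\ref{prop:bm} if she receives a message that is not of the expected form, or if her cumulative swap regret exceeds $C_2N$. This never happens when both players follow the protocol.

Against arbitrary rewards, her cumulative swap regret up to the switch is at most $C_2N+2$. Afterwards she incurs $O(\sqrt{TN\log N})$. Swap regret is subadditive over intervals of time, and rounding changes it by at most $2T^{-3}$. Since $T>N$, the total is $O(\sqrt{TN\log N})$. Every step described above takes polynomial time. \qed

\section{Proofs of the Corollaries}\label{app:cor}

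\paragraph{Corollary~\ref{cor:rate}}
Theorem~\ref{thm:upper} gives the upper bound, and Theorem~\ref{thm:lower} gives the lower bound for $N\ge N_0$. For $2\le N<N_0$, let $B=0$ and choose $i^*\in\{1,2\}$ uniformly at random. Let player~1 earn $1$ from action $i^*$ and $0$ from every other action. Her first strategy is independent of $i^*$, so in expectation it puts mass at least $1/2$ on other actions. Hence $\E[d_1^{\CE}(\tau_T)]\ge1/(2T)\ge\min\{1,N/T\}/(2N_0)$. \qed

\paragraph{Corollary~\ref{cor:general}}
Apply Theorem~\ref{thm:lower} with $N=\max\{T,N_0\}$. \qed

\paragraph{Corollary~\ref{cor:nash}}
Suppose that the algorithm always makes fewer than $cN\le T_0-1$ queries. View the queries as rounds, and add one round in which the players play the marginals of the output $\tau$.

As in Appendix~\ref{app:main}, there is a game in which, with probability at least $9/10$, the column marginal of $\tau$ puts mass at least $1/2$ outside the final chain. After halving the payoffs, Lemma~\ref{lem:locate} gives $d_G(\tau)\ge\eta^2/4\ge c$ on this event, a contradiction. The claim for Nash equilibrium follows because a $(c/2)$-Nash equilibrium has distance at most $c/2$. Finally, the $N$ queries $(e_j,e_j)$ reveal both matrices. \qed

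\end{document}
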